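\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rt}{\mathrm{rt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
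\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Remark}[Teo]{Remark}

\begin{document}
\title{Stable quasimaps as semistable loci in a single stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper and Halpern-Leistner have asked for a stack which contains many stacks of stable quasimaps as the semistable loci of different $\Theta$-stratifications. We construct such stacks for the free GIT quotients of any affine scheme by any connected reductive group. In every genus, one open substack of the stack of maps from nodal curves accounts for all the stability parameters which define a given quotient. In genus zero, and over curves with rational tails in higher genus, one stack accounts for all the quotients at once. As an application, we compare the genus zero stable maps to a projective variety with those to any of its blow-ups.
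\end{abstract}
\maketitle

\section{Introduction}
The space of maps from curves to a GIT quotient $W/\!\!/G$ has many compactifications by quasimaps \cite{CKM,CK}. They depend on a linearization, on a parameter $\epsilon$, and on weights for the marked points. All of them are open in the stack of maps from nodal curves to $[W/G]$, but this alone gives no way to compare them. For wall-crossing, one wants the complement of each of them to be divided into strata which retract onto loci with extra automorphisms. This is what a $\Theta$-stratification \cite{HL} provides.

Among the open problems of their survey \cite{AHL}, Alper and Halpern-Leistner ask for a larger stack in which many different stacks of stable quasimaps are the open pieces of different $\Theta$-stratifications. The problem is also discussed in \cite{HHIS}, where the ideal answer is described as an open substack of the stack of maps from nodal curves. The closest results we know of are the following:
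\begin{enumerate}
\item for a fixed smooth curve, Halpern-Leistner and Fernandez Herrero construct $\Theta$-stratifications of the stack of maps to a quotient stack \cite{HLH};
\item for a fixed quotient and one wall in the parameter $\epsilon$, Zhou constructs a master space with a $\Gm$-action \cite{Zho};
\item for the target $\bP^N$ and one wall in $\epsilon$, Stephens constructs a stack of semistable quasimaps with two $\Theta$-stratifications, one for each side of the wall \cite{Ste}.
\end{enumerate}
Here we allow the curve to degenerate and we cross all the walls simultaneously. In genus zero this includes the walls where the quotient itself changes.

\medskip

Let $G$ be a connected reductive group acting on an affine scheme $W$ of finite type, and set $\cX=[W/G]$. A \emph{phase} of $\cX$ is an open substack $X=[W^{ss}(\theta)/G]$, where $\theta$ is a rational character such that $G$ acts freely on $W^{ss}(\theta)$. There are finitely many phases, and each is a scheme projective over $\Spec\cO(W)^G$.

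Fix $g,n$ with $2g-2+n>0$, and a homomorphism $\beta$ from the character group of $G$ to $\bZ$. Let $\fM$ be the stack of tuples $(C,x_1,\ldots,x_n,\phi)$, where $C$ is a nodal curve of genus $g$, the $x_i$ are smooth points, and $\phi\colon C\to\cX$ satisfies $\deg\phi^*\theta=\beta(\theta)$ for all $\theta$. The markings may coincide, except that for $g=0$ we require $x_1,x_2,x_3$ to be distinct. Such a tuple is a \emph{quasimap} to $X$ if $\phi$ sends the generic points and the nodes of $C$ to $X$. The finitely many points not sent to $X$ are its \emph{base points}, and each has a length $\ell_\theta(x)>0$; see Section~\ref{ss:base}.

\begin{Def}[\cite{CKM,CK}]\label{def:stable}
A \emph{stability parameter} for a phase $X$ is a pair $\sigma=(\theta,a)$, where $\theta$ is a rational character defining $X$ and $a\in(0,1]^n$ is rational, with $a_1+a_2+a_3>2$ if $g=0$. A quasimap to $X$ is \emph{$\sigma$-stable} if
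\begin{enumerate}
\item $\omega_C(\sum a_ix_i)\otimes\phi^*\theta$ is ample, and
\item $\ell_\theta(x)+\sum_{x_i=x}a_i\le1$ for every smooth point $x\in C$.
\end{enumerate}
We denote by $\cQ(\sigma)\subseteq\fM$ the stack of $\sigma$-stable quasimaps.
\end{Def}

For $a=(1,\ldots,1)$ and $\theta=\epsilon\theta_0$ these are the $\epsilon$-stable quasimaps, and for $\epsilon\gg0$ they are the stable maps to $X$. Our first theorem treats all the parameters of one phase.

\begin{Teo}\label{thm:one}
For every phase $X$ there is an open substack $\fU_X\subseteq\fM$ of finite type with the following property. For every stability parameter $\sigma$ for $X$, the stack $\fU_X$ has a $\Theta$-stratification with finitely many strata whose semistable locus is $\cQ(\sigma)$.
\end{Teo}

The stack $\fU_X$ is explicit. It parametrizes the quasimaps having no unmarked smooth rational component, with one or two nodes, on which $\phi$ is a constant map to $X$.

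Now let $\fM^{\rt}\subseteq\fM$ be the open substack where $C$ consists of a smooth curve of genus $g$ with trees of rational curves attached. For $g=0$ we have $\fM^{\rt}=\fM$. Our main theorem treats all the phases.

\begin{Teo}\label{thm:all}
There is an algebraic stack $\fW$ with a morphism $p\colon\fW\to\fM^{\rt}$ such that:
\begin{enumerate}
\item Zariski locally on $\fW$ the morphism $p$ is an open immersion, and $p$ is an isomorphism over the locus of smooth curves;
\item for every phase and every stability parameter $\sigma$ for it, $\fW$ has a $\Theta$-stratification whose semistable locus is mapped isomorphically by $p$ onto $\cQ(\sigma)\cap\fM^{\rt}$.
\end{enumerate}
In particular, for $g=0$ all the stacks $\cQ(\sigma)$, for all the free GIT quotients of $W$, are semistable loci in the single stack $\fW$.
\end{Teo}

A point of $\fW$ is a point of $\fM^{\rt}$ together with, if the curve is singular, the choice of a phase $X$ such that the point lies in $\fU_X$. Since $p$ is \'etale, $\fW$ inherits the universal map and the deformation theory of $\fM$.

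\begin{Remark}
These results do not cover every case of the problem. We assume that the action is free, so orbifold quotients are excluded. For $g\ge1$ we compare different phases only over curves with rational tails. Finally, $\fW$ is \'etale over $\fM$, but in general not open in it.
\end{Remark}

\subsection{First applications}
Theorem~\ref{thm:all} places in one stack the genus zero stable maps to all the smooth projective toric varieties with a given set of rays. It does the same for the two sides of a Grassmannian flip or flop, where $\GL_r$ acts on $\Hom(k^a,k^r)\times\Hom(k^r,k^b)$.

Since $W$ may be arbitrarily singular, the theorem also applies to blow-ups. For this we use the extended blow-up of Di Lorenzo and Inchiostro \cite{DLI}, a stack containing both a variety and its blow-up as open substacks.

\begin{Cor}\label{cor:blowup}
Let $X\subseteq\bP^r$ be a projective variety, let $Z\subsetneq X$ be a closed subscheme, and fix $n\ge3$ and $d,e\in\bZ$. There is a quotient stack $\cX$ having $X$ and $\Bl_ZX$ as phases, such that each of the following is a semistable locus in the associated stack $\fW$:
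\begin{enumerate}
\item the stack of $n$-marked genus zero stable maps to $\Bl_ZX$, of degree $d$ on $\cO_X(1)$ and degree $e$ on the exceptional divisor;
\item for every rational $\epsilon>0$, the stack of $n$-marked genus zero maps $f\colon C\to X$ of degree $d$, with an effective divisor $D\subseteq f^{-1}(Z)$ of degree $e$, which are stable when the points of $D$ have weight $\epsilon$.
\end{enumerate}
\end{Cor}

\subsection{Light tails and heavy points}
A point of $\fU_X$ can fail to be stable in two ways: a rational tail may carry too little weight, or a point may carry too much. In the first case we push everything on the tail to one point. In the second case we deform the curve to the normal cone of the point, which moves the point onto a new tail. Both limits have $\Gm$-fixed tails, as in \cite{Zho,Ste}.

When $G$ is not abelian, these degenerations need not extend in families of constant weight. The first requires the splitting type of the $G$-bundle on the tail to be constant. The second requires the Schubert cell of the base point in the affine Grassmannian to be constant. Both invariants therefore enter the ordering of the strata.

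To change phase, we lower all the weights, in the spirit of \cite{Has}, until no tail is stable. We are then left with maps from smooth curves, where the Kempf--Ness stratification of the target can be used.

\subsection{Organization of the paper}
Section~\ref{s:prelim} collects preliminary results on $\Theta$-strata and base points. We prove Theorem~\ref{thm:one} in Section~\ref{s:one}, Theorem~\ref{thm:all} in Section~\ref{s:all}, and Corollary~\ref{cor:blowup} in Section~\ref{s:blowup}.

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. Curves are connected and projective. Stacks are locally of finite type over $k$, with quasi-compact separated diagonal and affine stabilizers; $\fM$ is such a stack.

A \emph{trait} is a complete discrete valuation ring over $k$ with algebraically closed residue field. We write $\xi_K$ and $\xi_0$ for the generic and special fibers of a family $\xi$ over a trait. We freely pass to finite extensions, so that the components, nodes and base points of $\xi_K$ are defined over $K$. We set $\Theta=[\bA^1/\Gm]$, with action $s\cdot t=st$. Tuples of numbers are ordered lexicographically.

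\section{$\Theta$-strata and base points}\label{s:prelim}
We first give a criterion for recognizing $\Theta$-strata. We then record how base points and $\Gm$-actions behave in families of curves.

\subsection{$\Theta$-stratifications}
For a stack $\fA$, let $\Filt(\fA)$ and $\Grad(\fA)$ be the stacks of maps from $\Theta$ and from $B\Gm$ to $\fA$. Restriction to $1$ and to $0$ gives morphisms $\ev_1\colon\Filt(\fA)\to\fA$ and $\gr\colon\Filt(\fA)\to\Grad(\fA)$. These stacks are algebraic and locally of finite type, and $\ev_1$ is representable and separated \cite[\S1.1]{HL}. If $\fB\subseteq\fA$ is open, then $\Filt(\fB)$ is the open substack of filtrations whose value at $0$ lies in $\fB$.

\begin{Def}[{\cite[\S2.1]{HL}}]
A \emph{$\Theta$-stratum} in $\fA$ is an open and closed substack $\cS\subseteq\Filt(\fA)$ on which $\ev_1$ is a closed immersion. A \emph{$\Theta$-stratification} consists of a function $c$ from $|\fA|$ to a well-ordered set with least element $0$, such that every $\fA_{\le\gamma}=\{c\le\gamma\}$ is open, and of a $\Theta$-stratum in $\fA_{\le\gamma}$ with support $\{c=\gamma\}$ for each $\gamma>0$. Its \emph{semistable locus} is $\fA_{\le0}$.
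\end{Def}

In characteristic zero, an open and closed $\cS$ is a $\Theta$-stratum as soon as $\ev_1|_{\cS}$ is finite and radicial \cite[Corollary 2.1.9]{HL}.

\begin{Lemma}\label{lm:criterion}
Let $F\subseteq|\fA|$ be closed and let $\cS\subseteq\Filt(\fA)$ be open and closed. Assume that:
\begin{enumerate}
\item a geometric point of $\fA$ has exactly one filtration in $\cS$ if it lies in $F$, and none otherwise;
\item every family over a trait with image in $F$ has, after a finite extension, a filtration in $\cS$.
\end{enumerate}
Then $\cS$ is a $\Theta$-stratum with support $F$.
\end{Lemma}
\begin{proof}
By (1), the morphism $f=\ev_1|_{\cS}$ is radicial with image $F$. By (1) and (2), it satisfies the valuative criterion for properness. It remains to see that it is quasi-compact.

After base change, we may assume that the target is a scheme of finite type. If $V\subseteq\cS$ is a quasi-compact open, then $f(V)$ is constructible. It is stable under generization in $F$, because $f$ is injective and specializations lift along $f$. So $f(V)$ is open in the noetherian space $F$, and finitely many such $V$ cover $\cS$.
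\end{proof}

\begin{Lemma}\label{lm:glue}
\leavevmode
\begin{enumerate}
\item A $\Theta$-stratification of $\fA$ with semistable locus $\fB$, and one of $\fB$ with semistable locus $\fC$, give one of $\fA$ with semistable locus $\fC$.
\item If $\fA=\fB\cup\fC$ is an open cover, a $\Theta$-stratification of $\fB$ with semistable locus $\fB\cap\fC$ gives one of $\fA$ with semistable locus $\fC$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), place the unstable strata of $\fA$ after those of $\fB$. For (2), set $\fA_{\le\gamma}=\fB_{\le\gamma}\cup\fC$. The stratum $\cS_\gamma$ misses $\fC$, so $\cS_\gamma\to\fA_{\le\gamma}$ is a closed immersion. The substack $\cS_\gamma\subseteq\Filt(\fA_{\le\gamma})$ is open, and it is closed because $\ev_1$ is separated.
\end{proof}

\subsection{Base points}\label{ss:base}
Fix a phase $X$ defined by $\theta$. Choose $m>0$ such that $m\theta$ is integral and the algebra of semi-invariants of weights $jm\theta$, $j\ge0$, is generated in degree one over $\cO(W)^G$. Then $X$ is the $\Proj$ of this algebra. For a quasimap $\phi$, the semi-invariants of weight $m\theta$ generate an ideal $\mathfrak b\subseteq\cO_C$, and the \emph{length} of a smooth point is $\ell_\theta(x)=\ord_x(\mathfrak b)/m$.

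The rational map $C\dashrightarrow X$ extends to a morphism $\phi^{\reg}$. Let $P$ and $P^{\reg}$ be the $G$-bundles of $\phi$ and $\phi^{\reg}$. They are identified away from the base points. Hence a local coordinate $\zeta$ at $x$ and a trivialization of $P^{\reg}$ determine a point of the affine Grassmannian $\Gr$ of $G$.

We use the following standard facts \cite{Zhu}. The orbits $\Gr^\lambda=G[[\zeta]]\,\zeta^\lambda$ are indexed by dominant cocharacters. They are locally closed, and the boundary of an orbit consists of orbits of smaller dimension. The points of $\Gr$ fixed under rescaling $\zeta$ form the disjoint union of the projective varieties $G\,\zeta^\lambda$.

The $\lambda$ attached to $x$ is called its \emph{position}. Evaluating semi-invariants gives $\ell_\theta(x)=-\langle\theta,\lambda\rangle$. For every component $E$ of $C$ we have
\begin{equation}\label{eq:degree}
\deg_E\phi^*\theta=\deg_E(\phi^{\reg})^*\theta+\sum_{x\in E}\ell_\theta(x).
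\end{equation}
The first summand is nonnegative, and it is zero exactly when $\phi^{\reg}$ is constant on $E$.

\begin{Lemma}\label{lm:length}
Consider a family of quasimaps over a trait and a smooth point $x$ of the special fiber. Then $\ell_\theta(x)\ge\sum\ell_\theta(q)$, where $q$ runs over the points of the generic fiber specializing to $x$. If equality holds, the rational map from the total space to $X$ is regular at $x$.
\end{Lemma}
\begin{proof}
The total space is a regular surface near $x$. Write $\mathfrak b=\cO(-D)\,\mathfrak b'$ there, with $\mathfrak b'$ of finite colength. The divisor $D$ is horizontal. Restricting to the special fiber $C_0$ gives
\[
m\ell_\theta(x)=m\sum\ell_\theta(q)+\ord_x(\mathfrak b'\cO_{C_0}).
\]
In case of equality $\mathfrak b$ is invertible at $x$, so the map to $X$ is regular there.
\end{proof}

\begin{Lemma}\label{lm:rigid}
Let $Y$ be an open subset of a family of nodal curves over a regular scheme $B$. Let $\phi,\phi'\colon Y\to\cX$ send the generic points of all fibers to $X$. If $\phi$ and $\phi'$ are isomorphic over a dense open subset of $B$, then they are uniquely isomorphic.
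\end{Lemma}
\begin{proof}
The two maps agree on the open set where both land in $X$, since $Y$ is reduced and $X$ is a separated scheme. There the isomorphism is unique. We get a section of $\operatorname{Isom}(\phi,\phi')\to Y$ outside a closed subset of codimension at least two. It extends uniquely, because this morphism is affine and $Y$ is Cohen--Macaulay.
\end{proof}

In particular, a filtration of a quasimap is determined by its underlying family of curves.

\subsection{Equivariant families}
Let $R$ be a trait, with the trivial action of $\Gm$, and let $\Omega$ be an algebraically closed field. Consider an equivariant family of nodal curves over $R$ or over $\bA^1_\Omega$. Say that a node of the special fiber has \emph{weight} $e$ if $s\in\Gm$ scales the product of the coordinates on its two branches by $s^e$.

\begin{Lemma}\label{lm:curves}
\leavevmode
\begin{enumerate}
\item Over $R$, a node of nonzero weight persists in the generic fiber. Over $\bA^1_\Omega$, a node of weight $e$ either persists, or has $e>0$ and local equation $yz=t^e$.
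\item Suppose that the action on the special fiber is trivial. Over $R$, the action is trivial. Over $\bA^1_\Omega$, the family is $C\times\bA^1$ with the trivial action on $C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The smoothing parameter of the node is a function on the base which is scaled by $s^e$, and this gives (1). Over $R$, part (2) follows from linear reductivity, applied to the thickenings of the special fiber. Over $\bA^1_\Omega$, an invariant section passes through each smooth point of the special fiber, by the Bia\l ynicki-Birula decomposition. Enough such sections make the family stable. It is constant over $\Gm$, hence constant.
\end{proof}

\begin{Lemma}\label{lm:fixed}
Let $\phi\colon\bP^1_R\to\cX$ be invariant under scaling, and assume that it sends the section $\infty$ to $X$. Then $\phi$ is constant on each fiber away from $0$. The position of $0$ and the isomorphism type of the $G$-bundle are the same on the two geometric fibers.
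\end{Lemma}
\begin{proof}
The set $\phi^{-1}(X)$ is open, invariant and contains $\infty$, so it contains the complement of $0$. On this complement $\phi$ is an invariant map to a separated scheme, so it factors through $\Spec R$. The bundle is then a modification of the trivial one along $0$, given by a fixed $R$-point of $\Gr$. Such a point lies in a single $G\,\zeta^\lambda$, and $\lambda$ determines both invariants.
\end{proof}

\section{Varying the stability parameter in one phase}\label{s:one}
In this section we fix a phase $X$ and a stability parameter $\sigma=(\theta,a)$. We define $\fU_X$, and then pass from $\fU_X$ to $\cQ(\sigma)$ in two stages, Propositions~\ref{prop:tails} and~\ref{prop:points}.

\subsection{The stack $\fU_X$}
Define the \emph{weight} of a smooth point $x$ and of a component $E$ of a quasimap by
\[
w(x)=\ell_\theta(x)+\sum_{x_i=x}a_i,\qquad w(E)=\deg_E\phi^*\theta+\sum_{x_i\in E}a_i .
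\]
We call $E$ \emph{idle} if $w(E)=0$. By \eqref{eq:degree}, this means that $E$ is unmarked and $\phi|_E$ is a constant map to $X$, so it does not depend on $\sigma$. A \emph{tail} (resp.\ a \emph{bridge}) is a smooth rational component meeting the rest of the curve in one point (resp.\ two points).

\begin{Def}
We let $\fU_X\subseteq\fM$ be the locus of quasimaps to $X$ without idle tails or idle bridges. A tail $E$ is \emph{light} if $w(E)\le1$, and a point $x$ is \emph{heavy} if $w(x)>1$.
\end{Def}

Computing the degree of the line bundle in Definition~\ref{def:stable} on each component, we see that $\cQ(\sigma)$ is the locus in $\fU_X$ with no light tails and no heavy points. For $g=0$ we will use that $a_i+a_j>1$ for distinct $i,j\le3$.

Every invariant of a quasimap used below is constructible. Indeed, over an integral base, the components, the base points, the map $\phi^{\reg}$ and the splittings of the bundle on the tails are defined over a finite extension of the function field, and they spread out.

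\begin{Lemma}
The substack $\fU_X$ is open and of finite type.
\end{Lemma}
\begin{proof}
Being a quasimap is an open condition. An idle tail or bridge specializes to a tree of idle rational curves meeting the rest of the curve in at most two points. Such a tree contains a tail or a bridge, so $\fU_X$ is open.

The number of components which are not idle is bounded in terms of $n$ and $\beta$. On a reducible curve, $\omega_C$ has positive degree on every idle component and degree at least $-1$ on the others. So the number of components is bounded, and the curves become stable after adding a bounded number of auxiliary markings. The claim now follows from the boundedness of stable quasimaps of fixed genus, number of markings and degree \cite[\S3.2 and Theorem 4.1.2]{CKM}.
\end{proof}

\subsection{Light tails}
For $\xi\in\fU_X$ with light tails $E_1,\ldots,E_r$, set
\[
\mu(\xi)=\Big(r,\ -\sum_j w(E_j),\ \sum_j h^0(E_j,\ad P)\Big).
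\]
This function takes finitely many values. It is nonnegative, and it vanishes exactly when there are no light tails. By \cite{Gro}, a $G$-bundle on $\bP^1$ over an algebraically closed field is isomorphic to the bundle $\cO(\lambda)$ induced from $\cO(1)$ by some cocharacter $\lambda$.

\begin{Lemma}\label{lm:mu}
For a family $\xi$ in $\fU_X$ over a trait $R$ we have $\mu(\xi_0)\ge\mu(\xi_K)$. If equality holds, the light tails of both fibers are the fibers of disjoint subschemes $E_j\cong\bP^1_R$, and $P|_{E_j}\cong\cO(\lambda_j)$.
\end{Lemma}
\begin{proof}
A light tail of $\xi_K$ specializes to a tree of the same weight, attached to the rest of the curve at one node. This tree contains a light tail, so $r$ does not decrease.

If $r$ is constant, each tree is a chain ending in its tail. Bridges have positive weight. Hence $\sum w(E_j)$ does not increase, and it is constant only if every chain is irreducible. In this case the last entry of $\mu$ is upper semicontinuous.

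Suppose that it is constant too. In the stack of $G$-bundles on $\bP^1$, each isomorphism class is locally closed of dimension $-h^0(\ad P)$, and its boundary has smaller dimension. So $P|_{E_j}$ stays in one class. It is then given by a torsor under the smooth group $\operatorname{Aut}(\cO(\lambda_j))$, which is trivial over $R$. Finally, two light tails cannot meet, since the curve would then have genus zero and total weight at most $2$.
\end{proof}

\begin{Prop}\label{prop:tails}
The function $\mu$ defines a $\Theta$-stratification of $\fU_X$. Its semistable locus is the stack $\fU'$ of objects without light tails.
\end{Prop}
\begin{proof}
Fix a value $\gamma>0$. By Lemma~\ref{lm:mu}, $\fA=\{\mu\le\gamma\}$ is open and $F=\{\mu=\gamma\}$ is closed in it. Let $\cZ\subseteq\Grad(\fA)$ consist of the points of $F$ equipped with an action which
\begin{itemize}
\item is $\zeta\mapsto s\zeta$ on each light tail, for a coordinate $\zeta$ with its pole at the node, and
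\item is trivial on all the other components.
\end{itemize}
We apply Lemma~\ref{lm:criterion} to $\cS=\gr^{-1}(\cZ)$.

\textbf{Step 1.} The locus $\cZ$ is open and closed.

It is enough to show that it is stable under specialization and generization. Let $\xi$ be an equivariant family in $\fA$ over a trait. If $\xi_K\in\cZ$, then $\mu$ is constant, so Lemma~\ref{lm:mu} applies. The action on each $E_j$ and on the closure of their complement specializes, and $\xi_0\in\cZ$.

If $\xi_0\in\cZ$, then by Lemma~\ref{lm:curves} its light tails persist and the action is trivial on the rest of the family. Their weights are constant, and their bundles have constant type by Lemma~\ref{lm:fixed}. There are no other light tails in $\xi_K$, by the semicontinuity of $r$. So $\xi_K\in\cZ$.

\textbf{Step 2.} Every family $\xi$ with image in $F$, over a trait or an algebraically closed field, has a filtration in $\cS$.

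Let $\cC$ be its curve, and choose a coordinate $\zeta$ on each $E_j$ with its pole at the node. Let $\Gm$ act on $\cC\times\bA^1$ by scaling $t$ and each $\zeta$. Consider the invariant rational map $\cC\times\bA^1\dashrightarrow\cC$ which is $\zeta\mapsto\zeta/t$ on each $E_j$ and the projection elsewhere. It is defined away from the loci $\{\zeta=t=0\}$.

Pull back $\phi$ along this map. The pullback of $\cO(\lambda_j)$ extends across $\{\zeta=t=0\}$ as $\cO(\lambda_j)$. The section of the associated $W$-bundle extends as well, since $W$ is affine and this locus has codimension two in a regular scheme. A marking $\zeta=b$ extends as $\zeta=tb$. The resulting family is equivariant by Lemma~\ref{lm:rigid}.

At $t=0$ only the light tails have changed, and they keep their weights and their bundles. If $g=0$, a light tail contains at most one of $x_1,x_2,x_3$, so these stay distinct. Hence the limit lies in $\cZ$.

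\textbf{Step 3.} Every filtration in $\cS$ of a geometric point $\xi$ is the one of Step 2.

The nodes of its special fiber have weight $0$ or $-1$, so they all persist by Lemma~\ref{lm:curves}. Thus the components of the two fibers correspond to each other and have the same weights. Away from the light tails the family of curves is a product, by the same lemma.

The complement of the node in a family of light tails is an equivariant affine line bundle over $\bA^1$. It has a homogeneous coordinate $\zeta$, and $\zeta=tz$ for an affine coordinate $z$ on the tail of $\xi$. Replacing $z$ with $\alpha z+b$ replaces $\zeta$ with $\alpha\zeta+bt$, which gives the same model.

So the family of curves is the one produced by Step 2 for the value $\mu(\xi)$. By Lemma~\ref{lm:rigid}, so is the map. As Step 2 preserves $\mu$, we also get $\xi\in F$.
\end{proof}

\subsection{Heavy points}
For $\xi\in\fU'$ with heavy points $q_1,\ldots,q_r$, in positions $\lambda_1,\ldots,\lambda_r$, set
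\[
\nu(\xi)=\Big(\sum_jw(q_j),\ -r,\ -\sum_j\dim\Gr^{\lambda_j}\Big).
\]
This function takes finitely many values. It is nonnegative, and it vanishes exactly on $\cQ(\sigma)$.

\begin{Lemma}\label{lm:nu}
For a family $\xi$ in $\fU'$ over a trait $R$ we have $\nu(\xi_0)\ge\nu(\xi_K)$. If equality holds, the heavy points of both fibers form disjoint sections $q_j$ of constant weight, and:
\begin{enumerate}
\item no other base point or marking meets $q_j$;
\item near $q_j$ the rational map to $X$ extends to a morphism $\phi^{\reg}$;
\item near $q_j$ the bundle $P$ is the modification of $P^{\reg}$ by $h_j(\zeta)\zeta^{\lambda_j}$, for some $h_j\in G(R[[\zeta]])$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A heavy point is a base point or a marking, so it specializes to a smooth point. By Lemma~\ref{lm:length}, the weight of a point is at least the total weight of the points specializing to it. So the first entry of $\nu$ does not decrease. If it is constant, every heavy point of $\xi_0$ is a limit of heavy points, and $r$ does not increase.

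If $r$ is constant as well, we obtain disjoint sections of constant weight. This gives (1), and (2) follows from Lemma~\ref{lm:length}. The bundle $P$ then defines an $R$-point of $\Gr$ along each $q_j$. The dimension of its orbit does not increase, and it is constant only if the point lies in a single $\Gr^{\lambda_j}$. In this case (3) holds, because the orbit map is smooth and $R$ is strictly henselian.
\end{proof}

Call a tail \emph{concentrated} if its whole weight is carried by one point. By \eqref{eq:degree}, $\phi^{\reg}$ is constant on such a tail. In $\fU'$ the point is heavy, since there are no light tails. Two concentrated tails cannot meet, since the curve would have genus zero and no room for three distinct markings.

We need a notation for inserting tails. Let $\cC^\flat$ be a family of nodal curves with disjoint sections $q_j$ in the smooth locus, having local equations $z_j$. Let $\tau_j$ be functions on the base. Define $\cC^\flat[\tau]$ by replacing a neighborhood $U$ of $q_j$ with
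\[
\{z_j=\tau_j\zeta\}\subseteq U\times\bP^1 .
\]
This is a family of nodal curves, with a new tail where $\tau_j=0$, and $q_j$ lifts to the section $\zeta=0$. Conversely, over a trait or an algebraically closed field, suppose that some disjoint tails of the special fiber each carry one section $q_j$. Then the family is $\cC^\flat[\tau]$, where $\cC^\flat$ is obtained by contracting these tails. This is Knudsen's contraction and stabilization \cite[\S2]{Knu}, applied after adding a second section through each tail and enough sections elsewhere.

\begin{Prop}\label{prop:points}
The function $\nu$ defines a $\Theta$-stratification of $\fU'$ with semistable locus $\cQ(\sigma)$.
\end{Prop}
\begin{proof}
Fix a value $\gamma>0$, and set $\fA=\{\nu\le\gamma\}$ and $F=\{\nu=\gamma\}$. Let $\cZ\subseteq\Grad(\fA)$ consist of the points of $F$ whose heavy points all lie on concentrated tails, equipped with an action which
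\begin{itemize}
\item is $\zeta\mapsto s^{-1}\zeta$ on each of these tails, where $\zeta$ has its pole at the node, and
\item is trivial on all the other components.
\end{itemize}
Again we apply Lemma~\ref{lm:criterion} to $\cS=\gr^{-1}(\cZ)$.

\textbf{Step 1.} The locus $\cZ$ is open and closed.

Let $\xi$ be an equivariant family in $\fA$ over a trait. If $\xi_K\in\cZ$, then $\nu$ is constant. By Lemma~\ref{lm:nu}, a concentrated tail specializes to a tree whose whole weight lies at one point. This tree is irreducible, as otherwise it would contain an idle tail or bridge. Hence $\xi_0\in\cZ$.

If $\xi_0\in\cZ$, then its concentrated tails persist and the action is trivial elsewhere, by Lemma~\ref{lm:curves}. The markings on these tails are fixed, so they lie at $\zeta=0$. By Lemma~\ref{lm:fixed}, the tails stay concentrated and the positions are constant. There are no other heavy points in $\xi_K$, by the semicontinuity of the first entry of $\nu$. So $\xi_K\in\cZ$.

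\textbf{Step 2.} Every family $\xi$ with image in $F$, over a trait or an algebraically closed field $R$, has a filtration in $\cS$.

Contract the concentrated tails of the special fiber, and write the curve as $\cC=\cC^\flat[\tau]$. Here we take $\tau_j=1$ if $q_j$ does not meet a concentrated tail. Replace $\phi$ with $\phi^{\reg}$ near each $q_j$, using Lemma~\ref{lm:nu}. The new map sends each contracted tail of the special fiber to a point of $X$, so it descends to a map $\phi^\flat\colon\cC^\flat\to\cX$.

Trivialize the bundle of $\phi^\flat$ on the formal neighborhood of each $q_j$. Then $\phi$ is recovered by pulling $\phi^\flat$ back to $\cC$ and modifying the bundle along $\zeta=0$ by $h_j(\zeta)\zeta^{\lambda_j}$.

Now consider the curve $\cC^\flat[t\tau]$ over $R[t]$, with coordinate $\zeta'$ along the lift of $q_j$. The group $\Gm$ acts by $(t,\zeta')\mapsto(st,s^{-1}\zeta')$. Over $t\ne0$, the substitution $\zeta=t\zeta'$ identifies this curve with $\cC\times\Gm$. Pull back $\phi^\flat$, and modify the bundle along $\zeta'=0$ by
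\[
h_j(t\zeta')\,(\zeta')^{\lambda_j},
\]
using Beauville--Laszlo gluing \cite{BL}. For $t\ne0$ this element differs from $h_j(\zeta)\zeta^{\lambda_j}$ by right multiplication by $t^{-\lambda_j}$, so it defines the bundle of $\phi$. The section of the associated $W$-bundle is therefore regular outside $\{\zeta'=t=0\}$, and hence everywhere. We place the markings equal to $q_j$ on $\zeta'=0$. The family is equivariant by Lemma~\ref{lm:rigid}.

Since $\fA$ and $\cS$ are open, it suffices to examine the fiber at $t=0$ over the closed point of $R$. There each heavy point lies on a concentrated tail, with unchanged weight and position. We must check that no light tail and no idle bridge has appeared.

The only other components which change are those which lose heavy points, and they gain one node for each point lost. Such a component can become a tail or a bridge in two cases. If it was a tail, then it was not concentrated, and it becomes a bridge of positive weight. If it was the whole curve $\bP^1$, then it becomes either a tail carrying at least two of $x_1,x_2,x_3$, or a bridge carrying at least one of them. So the limit lies in $\cZ$.

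\textbf{Step 3.} Every filtration in $\cS$ of a geometric point $\xi=(C,x_i,\phi)$ is the one of Step 2.

In its special fiber, the node of a concentrated tail $E_0$ has weight $1$, and the other nodes have weight $0$. By Lemma~\ref{lm:curves}, either the node of $E_0$ persists, or $E_0$ is a $(-1)$-curve in the smooth locus of the total space. Remove the families of tails of the first kind, and contract the tails of the second kind. The action on the remaining special fiber is trivial, so the remaining family is a product $C^\flat\times\bA^1$. By Lemma~\ref{lm:rigid}, the map does not depend on $t$ away from the points where the tails were attached.

In the first case, $E_0$ is the limit of a tail $E$ of $C$. A homogeneous coordinate on the family of tails has the form $\zeta=z/t$, where $z$ is an affine coordinate on $E$. Let $q$ be the zero of $z$; the model depends only on $q$. The orbit of every other point of $E$ specializes to the node of $E_0$, which is unmarked and maps to $X$. So $E\smallsetminus\{q\}$ is unmarked, and by invariance $\phi$ is a constant map to $X$ on it. Thus $E$ is concentrated and $w(q)=w(E_0)$.

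In the second case, $E_0$ is the exceptional curve of the blow-up of a point $(q,0)$. Let $D$ be the component of $C$ containing $q$, and let $D_0$ be the corresponding component of the special fiber. Flatness gives $w(D)=w(D_0)+\sum w(E_0)$, and \eqref{eq:degree} gives $w(D)=w(D_0)+\sum w(q)$. Both sums run over the blown-up points of $D$. Since $w(q)\le w(E_0)$ by Lemma~\ref{lm:length}, we get $w(q)=w(E_0)$ for each of them. Moreover $D$ is not a concentrated tail, because $D_0$ would then be an idle bridge.

All the other smooth points of $C$ keep their weights in the limit, so the points $q$ are exactly the heavy points of $\xi$. The first case occurs precisely when $q$ lies on a concentrated tail. Hence the family of curves is the one produced by Step 2 for the value $\nu(\xi)$. By Lemma~\ref{lm:rigid}, so is the map. As Step 2 preserves $\nu$, we also get $\xi\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
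The stack $\fU_X$ does not depend on $\sigma$. Combine Propositions~\ref{prop:tails} and~\ref{prop:points} by means of Lemma~\ref{lm:glue}(1).
\end{proof}

\begin{Remark}\label{rmk:rt}
The filtrations above change the curve only by attaching tails. So a point lies in $\fM^{\rt}$ if and only if its limit does. It follows that the stratification restricts to a $\Theta$-stratification of $\fU_X^{\rt}=\fU_X\cap\fM^{\rt}$, with semistable locus $\cQ(\sigma)\cap\fM^{\rt}$.
\end{Remark}

\section{Varying the phase}\label{s:all}
Let $\fV\subseteq\fM$ be the open substack where the curve is smooth, with no condition on the map. Let $\fV_X=\fV\cap\fU_X$ be the locus where the generic point maps to the phase $X$. We first stratify $\fV$, and then attach the stacks $\fU_X^{\rt}$ to it.

\subsection{Maps from smooth curves}
The next proposition is a form, for a varying curve, of the large parameter limit of the stratifications in \cite{HLH}. We give a direct proof.

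We recall the Kempf--Ness stratification of $\cX$ for a character $\theta$ defining $X$ \cite{Kem,Hos,HL}. Fix an integral Weyl-invariant inner product on the cocharacters of a maximal torus. A cocharacter $\lambda$ determines a parabolic $P_\lambda$, a Levi $L_\lambda$, a dual character $\lambda^*$ of $L_\lambda$, a closed attracting locus $W^{\lambda\ge0}$, and a fixed locus $W^\lambda$. The stack $\Filt(\cX)$ is the disjoint union, over conjugacy classes, of the stacks
\[
\cY_\lambda=[W^{\lambda\ge0}/P_\lambda].
\]
Each $\cY_\lambda\to\cX$ is projective, and $-\lambda^*$ is relatively ample.

There is a finite ordered set of cocharacters $\lambda$ with $\langle\theta,\lambda\rangle<0$, and a partition of $\cX\smallsetminus X$ into locally closed substacks $\cX_\lambda$, such that:
\begin{enumerate}
\item[(a)] $\cX_{\le\lambda}=X\cup\bigcup_{\lambda'\le\lambda}\cX_{\lambda'}$ is open;
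\item[(b)] a point of $[W^\lambda/L_\lambda]$ maps to $\cX_{\le\lambda}$ if and only if it is semistable for
\[
\theta_\lambda=\theta-\frac{\langle\theta,\lambda\rangle}{|\lambda|^2}\,\lambda^*;
\]
\item[(c)] the open substack $\cY_\lambda^{ss}\subseteq\cY_\lambda$ of points with such a limit maps isomorphically onto $\cX_\lambda$.
\end{enumerate}

\begin{Prop}\label{prop:smooth}
For every phase $X$, the stack $\fV$ has a $\Theta$-stratification with semistable locus $\fV_X$.
\end{Prop}
\begin{proof}
Suppose that $\phi$ sends the generic point of $C$ to $\cX_\lambda$. By (c) and properness, it lifts uniquely to a map $\psi\colon C\to\cY_\lambda$ sending the generic point to $\cY_\lambda^{ss}$. Set $c(\phi)=(\lambda,d)$ with $d=\deg\psi^*\lambda^*$, and set $c=0$ on $\fV_X$.

By (b), some positive multiple of $\psi^*\theta_\lambda$ has a nonzero section. So $\deg\psi^*\theta_\lambda\ge0$, which bounds $d$ from below in terms of $\beta(\theta)$ and $\lambda$. Hence the values of $c$ form a well-ordered set.

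The function $c$ is locally constructible, by spreading out $\psi$. Consider a family $\cC$ over a trait. By (a), $\lambda$ does not decrease under specialization. If it is constant, then by (c) the rational lift $\cC\dashrightarrow\cY_\lambda$ induces the canonical lift at the generic point of the special fiber. Resolve its indeterminacies by blowing up points of $\cC$. The degree of $-\lambda^*$ on each exceptional curve is nonnegative, and all these degrees vanish only if the lift is a morphism on $\cC$. Thus $d$ does not decrease, and if it is constant the lift extends over the trait. In particular, $\fA=\{c\le(\lambda,d)\}$ is open.

The stack of smooth marked curves underlying $\fV$ is Deligne--Mumford. So a filtration in $\fV$ leaves the marked curve constant, and it is the same as a lift of $\phi$ to $\Filt(\cX)$. Let $\cS\subseteq\Filt(\fA)$ be the open and closed substack of lifts to $\cY_\lambda$ with $\deg\lambda^*=d$.

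The limit of a filtration in $\cS$ lies in $\fA$. By (b), the lift therefore sends the generic point to $\cY_\lambda^{ss}$, so it is the canonical lift of a point with $c=(\lambda,d)$. Conversely, the limit of a canonical lift has the same value of $c$, so that lift lies in $\cS$. This is condition (1) of Lemma~\ref{lm:criterion}, and condition (2) was checked above.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
The link between the two constructions is the following observation.

\begin{Lemma}\label{lm:small}
Every phase $X$ has a stability parameter $\sigma_X$ with $\cQ(\sigma_X)\cap\fM^{\rt}=\fV_X$.
\end{Lemma}
\begin{proof}
For $g\ge1$, choose $\theta$ and $a$ so small that $\beta(\theta)+\sum a_i\le1$. Then no point is heavy and every tail is light. A singular curve with rational tails has a tail, so it is not stable.

For $g=0$, take $a_1=a_2=a_3=3/4$, and choose the rest so that $\beta(\theta)+\sum_{i>3}a_i\le1/4$. No point is heavy. A tail which is not light contains two of $x_1,x_2,x_3$. A singular curve has at least two tails, so it is not stable.
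\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $X_1,\ldots,X_N$ be the phases. Define $\fW$ by gluing each $\fU_{X_i}^{\rt}$ to $\fV$ along the common open substack $\fV_{X_i}$. The inclusions in $\fM^{\rt}$ glue to a morphism $p$ which satisfies (1).

Let $\sigma$ be a stability parameter. After renumbering, we may assume that its phase is $X_1$. Set
\[
\fW_i=\fV\cup\fU_{X_1}^{\rt}\cup\cdots\cup\fU_{X_i}^{\rt}\subseteq\fW,
\]
and consider the chain of open substacks
\[
\fW=\fW_N\supseteq\cdots\supseteq\fW_1\supseteq\fU_{X_1}^{\rt}\supseteq\cQ(\sigma)\cap\fM^{\rt}.
\]
By Lemma~\ref{lm:glue}(1), it suffices to show that each term is the semistable locus of a $\Theta$-stratification of the previous one.

For $i\ge2$ we have $\fU_{X_i}^{\rt}\cap\fW_{i-1}=\fV_{X_i}$ inside $\fW$. By Lemma~\ref{lm:small} and Remark~\ref{rmk:rt}, this is a semistable locus in $\fU_{X_i}^{\rt}$. So $\fW_{i-1}$ is a semistable locus in $\fW_i$, by Lemma~\ref{lm:glue}(2). In the same way, Proposition~\ref{prop:smooth} shows that $\fU_{X_1}^{\rt}$ is a semistable locus in $\fW_1$. The last inclusion is Remark~\ref{rmk:rt} for the parameter $\sigma$.
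\end{proof}

\section{An application to blow-ups}\label{s:blowup}
We now present a variety and its blow-up as two phases of one affine quotient stack. The stack is the extended blow-up \cite[\S5]{DLI} of the quotient of the affine cone by $\Gm$.

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Let $A$ be the homogeneous coordinate ring of $X$, and let $I=(f_1,\ldots,f_c)$ be the homogeneous ideal of $Z$. Set
\[
W=\Spec A[u,y_1,\ldots,y_c],\qquad y_j=f_j/u\in A[u^{\pm1}].
\]
The group $G=\Gm^2$ acts on $W$. Let $\rho$ be the weight of $A_1$ and let $\chi$ be the weight of $u$. Define $\beta$ by $\beta(\rho)=d$ and $\beta(\chi)=e$.

Choose an integer $N$ larger than every $\deg f_j$. The semi-invariants of weight $m(N\rho-\chi)$ form the space $(I^m)_{mN}\,u^{-m}$. For $m>0$ they lie both in the ideal generated by $A_1$ and in the ideal generated by the $y_j$. For $m=1$ they include $A_{N-\deg f_j}\,y_j$. So the unstable locus is $V(A_1)\cup V(y_1,\ldots,y_c)$. The action on its complement is free, with quotient $\Bl_ZX$.

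Lengths for an integral character are integers. Hence the parameter $\theta=2(N\rho-\chi)$, $a=(1,\ldots,1)$ allows no base points, and it gives the stack in (1).

For $\theta=2\rho+\epsilon\chi$, the unstable locus is $V(A_1)\cup V(u)$. The action on its complement is again free, with quotient $X$. The length of a point is $2\ell+\epsilon\ord(u)$, where $\ell\in\bZ_{\ge0}$ is its length for the induced quasimap to $[\Spec A/\Gm]$. Take $a=(1,\ldots,1)$. Stability forces $\ell=0$, so the induced quasimap is a morphism $f\colon C\to X$.

The remaining datum is the divisor $D=V(u)$. The sections $y_j=f_j/u$ are regular exactly when $D\subseteq f^{-1}(Z)$. Definition~\ref{def:stable} now says that the markings are distinct, that $D$ avoids the nodes and the markings, that $\epsilon D$ has coefficients at most one, and that $\omega_C(\sum x_i+\epsilon D)$ is $f$-ample. This is the stack in (2), and Theorem~\ref{thm:all} concludes the proof.
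\end{proof}

\begin{thebibliography}{HHIS}
\bibitem[AHL]{AHL} J.~Alper and D.~Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.
\bibitem[BL]{BL} A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 335--340.
\bibitem[CK]{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Big $I$-functions}, Adv. Stud. Pure Math. \textbf{69} (2016), 323--347.
\bibitem[CKM]{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.
\bibitem[DLI]{DLI} A.~Di Lorenzo and G.~Inchiostro, \emph{Stable maps to quotient stacks with a properly stable point}, arXiv preprint, 2024.
\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.
\bibitem[Has]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.
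\bibitem[HHIS]{HHIS} D.~Halpern-Leistner, A.~Fernandez Herrero, G.~Inchiostro and S.~Stephens, \emph{Alternative moduli of twisted curves}, arXiv:2610.30069.
\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem[HLH]{HLH} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, arXiv preprint, 2023.
\bibitem[Hos]{Hos} V.~Hoskins, \emph{Stratifications associated to reductive group actions on affine spaces}, Q. J. Math. \textbf{65} (2014), 1011--1047.
\bibitem[Kem]{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.
\bibitem[Knu]{Knu} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.
\bibitem[Ste]{Ste} S.~Stephens, \emph{Strictly semistable quasimaps on the wall}, arXiv:2606.13783.
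\bibitem[Zho]{Zho} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. \textbf{227} (2022), 581--660.
\bibitem[Zhu]{Zhu} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. \textbf{24} (2017), 59--154.
\end{thebibliography}

\end{document}
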